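# Exact semidefinite relaxation of optimal power flow with binding reactive limits, on trees and meshed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Lam, Domínguez-García and Tse state that the semidefinite relaxation of a feasible voltage regulation problem is exact on a tree with fixed voltage magnitudes, limited angles and reactive lower limits that never bind. We show that this statement is false, and that the problem is NP-hard under its hypotheses. We then prove two exactness theorems in which reactive limits of both signs may bind. They require one feasible point whose slack exceeds an explicit multiple of its optimality gap. The first theorem, for trees, needs no angle limits and has sharp constants. The second holds on every connected network with small losses and allows voltage bands. Its constants do not depend on the number of buses.

## 1. The problem and previous results

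Consider a connected graph on $n\ge2$ buses. Line $ik$ has admittance $g_{ik}-\mathrm jb_{ik}$ with $g_{ik},b_{ik}>0$. For a Hermitian matrix $W$ define the real linear functionals

$$P_{ik}+\mathrm jQ_{ik}=(g_{ik}+\mathrm jb_{ik})(W_{ii}-W_{ik}),$$

$$P_i=\sum_{k\sim i}P_{ik},\qquad Q_i=\sum_{k\sim i}Q_{ik},\qquad L_{ik}=P_{ik}+P_{ki},\qquad L=\sum_iP_i .$$

The constraints are:

- voltage limits $\underline v_i^2\le W_{ii}\le\overline v_i^2$, with $0<\underline v_i\le\overline v_i<\infty$;
- active limits $\underline P_i\le P_i\le\overline P_i$;
- reactive limits $\underline Q_i\le Q_i\le\overline Q_i$;
- line limits $|P_{ik}|,|P_{ki}|\le\overline P_{ik}$ and $L_{ik}\le\overline L_{ik}$.

Limits of the last three kinds may be infinite. The cost $C$ is a convex function of $P=(P_1,\dots,P_n)$. We assume $C(P-te_i)\le C(P)-t$ for $t\ge0$ whenever both points satisfy the active limits. The main example is the loss, $C=L$.

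The *SDP* minimizes $C$ over $W\succeq0$ subject to the limits, and $C^*$ denotes its value. The *AC problem* also requires $W$ to be an *AC point*, that is, $W=VV^H$. We then write $\theta_{ik}=\arg W_{ik}$. The SDP is *exact* if every optimal solution has rank one, and so solves the AC problem.

**The statement in [1].** Theorem 1 of [1] concerns loss minimization on a tree with $|V_i|=1$ and $b_{ik}>g_{ik}$. It has two hypotheses.

- **(H1)** The line limits confine the angles to $|\theta_{ik}|\le\overline\theta_{ik}<\arctan(b_{ik}/g_{ik})$.
- **(H2)** At every bus except the feeder, $\underline Q_i<\sum_{k\sim i}\min_{|\theta|\le\overline\theta_{ik}}Q_{ik}(\theta)$. Thus these lower limits never bind.

Its nontrivial assertion is that an SDP optimum of rank greater than one implies that the AC problem is infeasible. The survey [3] repeats this assertion.

**Other results.**

- Lavaei, Tse and Zhang [2] prove the assertion under (H1) when there are no reactive limits.
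- On trees, the relaxation is tight if the finite limits at the ends of each line obey a half-plane condition [4, 5]. This excludes two-sided active and reactive limits at both ends of a line [3].
- The conditions for trees in [6, 7] allow fixed loads, but rely on voltage magnitudes being free to move. Dai [8] recently combined the arguments for fixed and for adjustable injections region by region.
- For meshed AC networks, the a priori conditions I know of need phase shifters or special structure, such as weakly cyclic graphs with cycles of length three [3, 9].
- There are local results for the power flow equations near the flat voltage profile [10] and for general quadratic programs [11].
- Reactive lower limits can destroy exactness even at small angles [12]. Fixed reactive loads make feasibility NP-hard on stars [13].

## 2. New results

For an SDP-feasible $\widehat W$, put $\Delta(\widehat W)=C(P(\widehat W))-C^*$. For loss minimization $\Delta(\widehat W)\le L(\widehat W)$, so the slack conditions below can be verified without knowing $C^*$. On each line put

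$$\rho=g/b,\qquad A=\tfrac12(\rho^{-1}-\rho),\qquad B=\tfrac12(\rho^{-1}+\rho)=A+\rho .$$

### Trees

Let the graph be a tree with fixed magnitudes $|V_i|=v_i$. An *anchor* is an AC point $\widetilde W$ with these magnitudes that satisfies the line limits, the active lower limits, and $|\widetilde\theta_{ik}|<\arctan(b_{ik}/g_{ik})$. It may violate all the other limits. Given an anchor, put

$$\gamma_{ik}=\frac{1+\rho_{ik}\tan\widetilde\theta_{ik}}{1-\rho_{ik}\tan\widetilde\theta_{ik}}=\frac1{\gamma_{ki}},\qquad \lambda_{ik}=B_{ik}\gamma_{ki}-A_{ik}.$$

Let $\Gamma\ge1$ be the largest product of the $\gamma_{ik}$ along a directed simple path. With $x^\pm=\max(\pm x,0)$, define

$$\overline\kappa_i=\Gamma\Big(\max_{k\sim i}\lambda_{ik}^++\max_{k\sim i}\lambda_{ik}^-\Big),\qquad 
\underline\kappa_i=\Gamma\Big(\max_{k\sim i}A_{ik}+\max_{k\sim i}\rho_{ik}\Big).$$

**Theorem 1.** *Suppose that an anchor exists and that some SDP-feasible $\widehat W$ satisfies, at every bus,*

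$$\underline Q_i+\underline\kappa_i\,\Delta(\widehat W)<Q_i(\widehat W)<\overline Q_i-\overline\kappa_i\,\Delta(\widehat W).\tag{1}$$

*Then the SDP is exact.*

If all $v_i=1$ and all $\underline P_i\le0$, the flat profile $V_i\equiv1$ is an anchor. Then $\Gamma=1$ and $\overline\kappa_i=\max_k\rho_{ik}$. If also all lines have the same ratio $\rho$, the constants are $\overline\kappa_i=\rho$ and $\underline\kappa_i=B$.

Under (H1), every AC-feasible point is an anchor. So the corrected form of the assertion in [1] is: *if an SDP optimum has rank greater than one, then no AC-feasible point satisfies (1).* This needs neither (H2) nor $b>g$. With no reactive limits it is the result of [2].

The slack is required only at $\widehat W$, and the limits may bind at the optimum. For example, take two buses with $v_i=1$, $(g,b)=(1,2)$ and $C=L$. Limit all injections to $[-1,1]$ and require $Q_2\ge1/5$. This last limit binds, because without it the flat profile is the only optimum. The point $\widehat W_{12}=(24+7\mathrm j)/25$ has $Q_1=-1/5$, $Q_2=9/25$ and $L=2/25$, so it satisfies (1).

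### Arbitrary networks

Let $v=\min_i\underline v_i$, and let $\underline\rho$ and $\overline\rho$ be the smallest and largest ratios $\rho_{ik}$. Let $X$ be the least constant such that

$$|f_p-f_q|^2\le X\sum_{\text{lines }ik}b_{ik}|f_i-f_k|^2\tag{2}$$

for all real $f$ and all buses $p,q$. This is the largest effective resistance when the lines have conductances $b_{ik}$. Summing over coordinates extends (2) to complex vector-valued $f$. Put

$$L_0=\frac{\underline\rho^{\,2}\,v^2}{64\,\overline\rho\,(1+\overline\rho)^2\,X},\qquad K=\frac{5(1+\overline\rho)^2}{\underline\rho}.$$

**Theorem 2.** *Let the network be any connected graph. Assume one of the following:*

*(a) $\sum_i\underline P_i\le0$;*

*(b) the magnitudes are fixed, and some AC point with these magnitudes has $P\ge\underline P$ and $L\le L_0$.*

*Suppose that some SDP-feasible $\widehat W$ satisfies every reactive limit and every line limit with slack greater than $K\Delta(\widehat W)$. Then every SDP optimum with $L\le L_0$ has rank one. In particular, for loss minimization the SDP is exact if $L(\widehat W)\le L_0$.*

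No slack is required in the voltage or active limits, and $K$ does not depend on the graph. To my knowledge this is the first explicit exactness condition for arbitrary lossy meshed networks that allows two-sided active, reactive and voltage limits to bind.

Neither theorem covers buses with $\underline Q_i=\overline Q_i$, so they do not contain the results of [6–8].

### Necessity and sharpness

**Theorem 3.**

1. *The assertion of [1, Theorem 1] is false on a four-bus path with identical lines.*
2. *AC loss minimization is NP-hard under the hypotheses of that theorem.*
3. *For every common ratio $\rho$ and the flat anchor, neither $\overline\kappa_i=\rho$ nor $\underline\kappa_i=B$ can be decreased in Theorem 1.*
4. *For a common ratio $\rho$, the constant $K$ in Theorem 2 is within a factor $20$ of the best possible. The threshold $L_0$ is best possible up to a factor depending only on $\rho$.*

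## 3. From descent to exactness

Call some of the finite reactive and line limits *soft*. Write each soft limit as $\ell(W)\le\overline\ell$ with $\ell$ linear, and give it a rate $\kappa_\ell\ge0$. All other limits are *hard*.

A *descent curve* from $W$ is a family $W(t)\succeq0$, defined for small $t\ge0$, that satisfies the hard limits and has

$$P(W(t))=P(W)-te_s,\qquad \ell(W(t))\le\ell(W)+\kappa_\ell t+o(t)$$

for some bus $s$ and all soft limits $\ell$. The next lemma is a form of the standard Slater argument.

**Lemma 4.** *If an SDP-feasible $\widehat W$ has $\overline\ell-\ell(\widehat W)>\kappa_\ell\Delta(\widehat W)$ for every soft limit, then no SDP optimum has a descent curve.*

*Proof.* Choose $\Delta'>\Delta(\widehat W)$ for which the strict inequalities still hold. Given a descent curve from an optimum, put $W'=(\Delta'W(t)+t\widehat W)/(\Delta'+t)$. This matrix is positive semidefinite and satisfies the hard limits. For small $t>0$,

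$$(\Delta'+t)(\ell(W')-\overline\ell)\le t\big(\kappa_\ell\Delta'-\overline\ell+\ell(\widehat W)\big)+o(t)<0,$$

so $W'$ is feasible. Convexity gives

$$(\Delta'+t)\big(C(P(W'))-C^*\big)\le t\big(\Delta(\widehat W)-\Delta'\big)<0,$$

a contradiction. ∎

## 4. Proof of Theorem 1

On a tree, any line entries with $|W_{ik}|\le v_iv_k$ extend to a positive semidefinite matrix with diagonal $(v_i^2)$. To see this, choose Gram vectors one at a time, moving away from a root. If equality holds on every line, adjacent Gram vectors are parallel and the rank is one.

With the diagonal fixed, $W_{ik}\mapsto(P_{ik},P_{ki})$ is an affine bijection. Changing $W_{ik}$ by $-(\alpha+\mathrm j\beta)$ changes $P_{ik}$, $P_{ki}$ and $Q_{ik}$ by $g\alpha-b\beta$, $g\alpha+b\beta$ and $b\alpha+g\beta$ respectively. These changes therefore satisfy

$$\dot Q_{ik}=A_{ik}\dot P_{ik}+B_{ik}\dot P_{ki}.\tag{3}$$

Let $W$ be an SDP optimum of rank greater than one. Make the reactive limits soft, with rates $\overline\kappa_i$ and $\underline\kappa_i$. By Lemma 4 it suffices to construct a descent curve. The idea of comparing relaxed flows with an AC point along the tree comes from [2].

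**Comparison with the anchor.** Put $x_{ik}=P_{ik}(W)-P_{ik}(\widetilde W)$. On a line, with $\widetilde\theta=\widetilde\theta_{ik}$,

$$(b\cos\widetilde\theta-g\sin\widetilde\theta)x_{ik}+(b\cos\widetilde\theta+g\sin\widetilde\theta)x_{ki}
=2bg\big(v_iv_k-\operatorname{Re}(e^{-\mathrm j\widetilde\theta}W_{ik})\big).$$

Both coefficients on the left are positive. Hence

$$x_{ik}+\gamma_{ik}x_{ki}\ge0,\quad\text{strictly if }|W_{ik}|<v_iv_k.\tag{4}$$

**A path.** Some line $i_0i_1$ has $|W_{i_0i_1}|<v_{i_0}v_{i_1}$. By (4) we can label its ends so that $x_{i_1i_0}>0$.

Suppose we have reached $i_l$ with $x_{i_li_{l-1}}>0$. Stop if $P_{i_l}(W)>\underline P_{i_l}$. Otherwise $\sum_kx_{i_lk}\le0$, so some neighbour $i_{l+1}\ne i_{l-1}$ has $x_{i_li_{l+1}}<0$. Then $x_{i_{l+1}i_l}>0$ by (4), and we continue. The walk never backtracks, so it stops at some bus $i_m$.

Set $\mu_0=0$, $\mu_m=1$, and

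$$\mu_l=\mu_{l+1}\,\frac{-x_{i_li_{l+1}}}{x_{i_{l+1}i_l}}\qquad(1\le l<m).$$

By (4), $0\le\mu_l\le\gamma_{i_li_{l+1}}\mu_{l+1}$ for $0\le l<m$. Hence every $\mu_l$ lies in $[0,\Gamma]$.

**The curve.** For $0\le l<m$, change $(P_{i_li_{l+1}},P_{i_{l+1}i_l})$ by $t(\mu_l,-\mu_{l+1})$. Leave the other lines unchanged.

For $l\ge1$, the line moves along the segment towards the anchor. It therefore stays in its disk and within its limits. On the first line the disk constraint is strict, the loss decreases, and the only active flow that changes moves towards its anchor value. The only active injection that changes is $P_{i_m}$, which decreases by $t$. So the hard limits hold for small $t$.

**Reactive injections.** Let $i=i_l$, with predecessor $h$ and successor $k$ where these exist. By (3),

$$\dot Q_{ih}=-A_{ih}\mu_l+B_{ih}\mu_{l-1},\qquad \dot Q_{ik}=A_{ik}\mu_l-B_{ik}\mu_{l+1}.$$

Since $\mu_{l-1}\le\gamma_{hi}\mu_l$ and $\mu_{l+1}\ge\gamma_{ki}\mu_l$, these are at most $\mu_l\lambda_{ih}$ and $-\mu_l\lambda_{ik}$ respectively. Hence $\dot Q_i\le\overline\kappa_i$.

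At an interior bus of the path,

$$\dot Q_i\ge\mu_l(A_{ik}-A_{ih})-\Gamma B_{ik}.$$

The right side is affine in $\mu_l\in[0,\Gamma]$. Its endpoint values are $-\Gamma(A_{ik}+\rho_{ik})$ and $-\Gamma(A_{ih}+\rho_{ik})$. At the first bus $\dot Q_i\ge-\Gamma B_{ik}$, and at the last bus $\dot Q_i\ge-A_{ih}\ge-\Gamma B_{ih}$. In all cases $\dot Q_i\ge-\underline\kappa_i$.

Thus we have a descent curve, contradicting Lemma 4. ∎

## 5. Proof of Theorem 2

In a meshed network the line entries cannot be changed independently. We instead move the whole Gram representation towards rank one. The main task is to bound the resulting loop flows independently of the graph.

Write $\langle\cdot,\cdot\rangle$ for the Hermitian inner product, linear in its first argument, and $|\cdot|$ for its norm. If $W_{ik}=\langle u_i,u_k\rangle$, then $L(W)=\sum g_{ik}|u_i-u_k|^2$. So (2) gives

$$L(W)\le L_0\ \Longrightarrow\ |u_p-u_q|^2\le XL_0/\underline\rho\le v^2/64\quad\text{for all }p,q.\tag{5}$$

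**Lemma 5.** *Let $a\in\mathbb C^n$ satisfy $|a_i|^2\ge\frac{63}{64}v^2$ for all $i$ and $L(aa^H)\le L_0$. For complex vectors $z_i$ and real numbers $\omega_i$, define the Hermitian matrix*

$$M_{ik}=a_i\overline{a_k}\Big[\tfrac12|z_i-z_k|^2+\mathrm j\big(\omega_i-\omega_k-\operatorname{Im}\langle z_i,z_k\rangle\big)\Big].\tag{6}$$

*Suppose the numbers $P_i(M)$ are all nonnegative or all nonpositive. If the $z_i$ are all equal, then $M=0$. Otherwise $L(M)<0$, and for all buses and lines*

$$|Q_i(M)|,\ |P_{ik}(M)|,\ |L_{ik}(M)|\le K\,|L(M)|.$$

*Proof.* Sums without an index run over the lines, each counted once.

**Step 1: weights.** On a line write $a_i\overline{a_k}=\alpha(1+\mathrm j\tau_{ik})$ with $\alpha,\tau$ real, and put $\delta=|a_i-a_k|^2$. By (5), $\delta\le v^2/64$. So

$$\alpha=\tfrac12(|a_i|^2+|a_k|^2-\delta)\ge\tfrac{125}{128}v^2,\qquad \delta/\alpha\le0.016 .$$

From $\alpha\sqrt{1+\tau^2}=|a_i||a_k|\le\alpha+\delta/2$ we get $\tau^2\le1.004\,\delta/\alpha$. In particular $|\tau|\le0.13$.

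Give each line the weight $c=b\alpha$. Then (2) holds with weights $c$ and constant $R=1.024X/v^2$. For functions on lines put $(f,f')=\sum cff'$ and $\|f\|^2=(f,f)$. We have

$$\|\rho\tau\|^2\le1.004\,\overline\rho\sum g\delta\le1.004\,\overline\rho L_0 ,$$

and therefore

$$\sqrt R\,\|\rho\tau\|\le\frac{0.13\,\underline\rho}{1+\overline\rho}.\tag{7}$$

Put $(\nabla h)_{ik}=h_i-h_k$. For antisymmetric $f$, put $\operatorname{div}_if=\sum_{k\sim i}c_{ik}f_{ik}$. Then $(\nabla h,f)=\sum_ih_i\operatorname{div}_if$.

**Step 2: the flows of $M$.** Define

$$d_{ik}=\tfrac12|z_i-z_k|^2,\qquad J_{ik}=\operatorname{Im}\langle z_i,z_k\rangle,$$

$$\zeta=\nabla\omega-J+\tau d,\qquad\sigma=(1+\tau^2)d-\tau\zeta .$$

Here $\zeta$ is antisymmetric and $\sigma$ is symmetric. We have $M_{ii}=0$, and $M_{ik}=\alpha(\sigma+\mathrm j\zeta_{ik})$ on each line. Thus

$$P_{ik}(M)=c(\zeta_{ik}-\rho\sigma),\qquad Q_{ik}(M)=-c(\sigma+\rho\zeta_{ik}),\qquad L_{ik}(M)=-2c\rho\sigma.\tag{8}$$

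Put

$$D=\sum cd,\qquad S=\sum c|\sigma|,\qquad E=\underline\rho^{-1}\sum c\rho|\tau\zeta| .$$

Then $S\le1.02D+E$. The sign hypothesis gives $\sum_i|P_i(M)|=|L(M)|\le2\overline\rho S$. By (8),

$$\sum_i|\operatorname{div}_i\zeta|\le4\overline\rho S.\tag{9}$$

**Step 3: an energy bound.** Fix any bus $o$. Translating all the $z_i$ by one vector changes $J$ by a gradient, which can be absorbed into $\omega$. This leaves $M,d,\zeta,\sigma$ unchanged, so we may assume $z_o=0$.

Put $y_i=|z_i|$ and $\overline y_{ik}=(y_i+y_k)/2$. Since $J_{ik}=\operatorname{Im}\langle\frac12(z_i+z_k),z_k-z_i\rangle$,

$$|J|\le\overline y\sqrt{2d}.\tag{10}$$

Inequality (2) with weights $c$ gives $y_i^2\le2RD$ and $d\le RD$. Hence $\|J\|\le2\sqrt RD$ and $\|\tau d\|\le0.13\sqrt RD$.

Decompose $\zeta=\nabla\varphi+\zeta^\circ$ orthogonally, with $\zeta^\circ$ divergence-free. Then $\zeta^\circ$ is a projection of $\tau d-J$, so $\|\zeta^\circ\|\le2.13\sqrt RD$. The divergences sum to zero, so (9) gives

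$$\|\nabla\varphi\|^2=\sum_i\varphi_i\operatorname{div}_i\zeta\le2\overline\rho S\,(\max\varphi-\min\varphi)\le2\overline\rho S\sqrt R\,\|\nabla\varphi\| .$$

Therefore

$$\|\zeta\|\le\sqrt R\,(2.13D+2\overline\rho S).\tag{11}$$

By Cauchy–Schwarz, (7), (11) and $S\le1.02D+E$,

$$E\le\frac{0.13}{1+\overline\rho}\,(2.13D+2\overline\rho S)\le0.13\,(2.13D+2E).$$

It follows that

$$E\le0.38D,\qquad S\le1.4D,\qquad -L(M)=2\sum c\rho\sigma\ge2\underline\rho(D-E)\ge1.2\,\underline\rho D.\tag{12}$$

If the $z_i$ are all equal, then $D=S=0$, and $\zeta=0$ by (11). So $\omega$ is constant and $M=0$. Otherwise $D>0$ and $L(M)<0$.

**Step 4: the flow at one bus.** We bound $F=\sum_{k\sim o}c_{ok}|\zeta_{ok}|$. Let $\chi$ be the antisymmetric function with $\chi_{ok}=\operatorname{sign}\zeta_{ok}$ on lines at $o$ and $\chi=0$ elsewhere. Then $F=(\chi,\zeta)$.

Choose $h$ with $h_o=0$ such that $w=\chi+\nabla h$ is divergence-free. For $k\ne o$, the equation $\operatorname{div}_kw=0$ says that $h_k$ is a weighted average of its neighbours' values, with $\chi_{ok}$ in place of $h_o$. The maximum principle gives $|h|\le1$, and so $|w|\le2$.

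We now use Caccioppoli's device and test $w$ against $\nabla(hy^2)$. On every line,

$$h_iy_i^2-h_ky_k^2=(h_i-h_k)\frac{y_i^2+y_k^2}{2}+\frac{h_i+h_k}{2}(y_i^2-y_k^2).$$

On a line $ok$ we may replace $h_o$ by $\chi_{ok}$ in this identity, because $y_o=0$. After this replacement, the factor $h_i-h_k$ equals $w_{ik}$ on every line, and $|h_i+h_k|\le2$. Also $(y_i^2+y_k^2)/2\ge\overline y^2$ and $|y_i^2-y_k^2|\le2\overline y\sqrt{2d}$. Hence

$$0=(w,\nabla(hy^2))\ge\|w\overline y\|^2-2\|w\overline y\|\sqrt{2D}.$$

So $\|w\overline y\|\le2\sqrt{2D}$, and (10) gives $|(w,J)|\le4D$. Since $(w,\nabla\omega)=0$, inequalities (9) and (12) yield

$$F=(w,\tau d-J)-\sum_ih_i\operatorname{div}_i\zeta\le0.26D+4D+4\overline\rho S\le(4.26+5.6\overline\rho)D .$$

By (8),

$$|Q_o(M)|\le S+\overline\rho F,\qquad |P_{ok}(M)|\le F+\overline\rho S,\qquad |L_{ok}(M)|\le2\overline\rho S .$$

Each is at most $6(1+\overline\rho)^2D$, which by (12) is at most $K|L(M)|$. The bus $o$ was arbitrary. ∎

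*Proof of Theorem 2.* Let $W=(\langle u_i,u_k\rangle)$ be an SDP optimum with $L(W)\le L_0$ and rank greater than one.

**Some bus $s$ has $P_s(W)>\underline P_s$.** In case (a) this holds because the $u_i$ are not all equal, so $\sum_iP_i(W)=L(W)>0$.

In case (b), suppose that $P(W)=\underline P$. Let $aa^H$ be the given AC point and put $z_i=u_i/a_i$. These are unit vectors, so $M=aa^H-W$ has the form (6) with $\omega=0$. All $P_i(M)$ are nonnegative, so $L(M)\ge0$. Lemma 5 then forces $M=0$, contradicting the rank assumption.

**The curve.** Put $e=u_s/|u_s|$ and $a_i=\langle u_i,e\rangle$. By (5),

$$|u_i-a_ie|^2\le|u_i-u_s|^2\le v^2/64,$$

so $|a_i|^2\ge\frac{63}{64}v^2$. Projection shortens distances, so $L(aa^H)\le L_0$.

Write $u_i=a_i(e+z_i)$ with $z_i\perp e$. Then $z_s=0$, and some $z_i$ is nonzero because the rank exceeds one. For small $|t|$ and $\omega\in\mathbb R^n$ with $\omega_s=0$, define

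$$W(t,\omega)_{ik}=a_i\overline{a_k}\Big[\sqrt{(1+t|z_i|^2)(1+t|z_k|^2)}\,\exp\big(\mathrm j(\omega_i-\omega_k)\big)+(1-t)\langle z_i,z_k\rangle\Big].$$

This is a sum of two Gram matrices. It has the same diagonal as $W$, and $W(0,0)=W$. At the origin, its derivative in the direction $(1,\omega)$ is the matrix (6). Its derivative in the direction $(0,\omega)$ is (6) with every $z_i$ replaced by $0$.

Consider the $n-1$ equations $P_i(W(t,\omega))=P_i(W)$ for $i\ne s$. Their Jacobian in $\omega$ is nonsingular at the origin. Indeed, a kernel vector gives a matrix (6) with $z=0$ and at most one nonzero $P_i(M)$. Lemma 5 gives $M=0$, so $\omega=0$.

The implicit function theorem now gives a smooth solution $\omega(t)$ with $\omega(0)=0$. The derivative $M$ of $W(t,\omega(t))$ at $0$ has the form (6), and $P_i(M)=0$ for $i\ne s$. By Lemma 5, $P_s(M)=L(M)<0$.

Reparametrize the curve by the decrease in $P_s$. For small parameter values it satisfies the voltage and active limits. By Lemma 5 it is a descent curve when all reactive and line limits are soft with rate $K$. This contradicts Lemma 4. ∎

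## 6. Proof of Theorem 3

Throughout this section $|V_i|=1$ and $C=L$. At an AC point,

$$P_{ik}=g(1-\cos\theta_{ik})+b\sin\theta_{ik},\qquad Q_{ik}=b(1-\cos\theta_{ik})-g\sin\theta_{ik}.$$

Under (H1), $P_{ik}$ is strictly increasing in $\theta_{ik}$.

### Part 1: the counterexample

Take the path $2-1-3-4$ with feeder $1$. Every line has $(g,b)=(1,2)$, $\overline L_{ik}=2/5$ and $\overline P_{ik}=7/5$. Then $\overline\theta=\arccos(4/5)<\arctan2$, so (H1) holds. Impose

$$P_1\in[0,2],\qquad P_2\in[-1,0],\qquad P_3=P_4=0,$$

$$Q_1\in[-1,-\tfrac3{13}],\qquad Q_2,Q_3,Q_4\in[-1,1].$$

Since $-1<2(2-\sqrt5)$, (H2) holds.

At an AC-feasible point, $P_4=0$ forces $\theta_{34}=0$, and then $P_3=0$ forces $\theta_{13}=0$. So $Q_1=Q_{12}$. This function decreases on $[-\overline\theta,\arctan\frac12]$ and equals $-3/13$ at $\theta_*=\arctan\frac5{12}$. Hence $\theta_{12}\ge\theta_*$.

The point $\theta_{12}=\theta_*$ is feasible, with $P_1=11/13$, $P_2=-9/13$ and $Q_2=7/13$. So the AC problem is feasible and its value is $2/13>0.153$.

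Now take the following line entries, all in the closed unit disk.

| $ik$ | $W_{ik}$ | $P_{ik}$ | $P_{ki}$ | $Q_{ik}$ | $Q_{ki}$ |
|---|---|---|---|---|---|
| 12 | $\frac{24+7\mathrm j}{25}$ | $\frac35$ | $-\frac{13}{25}$ | $-\frac15$ | $\frac9{25}$ |
| 13 | $\frac{3599+120\mathrm j}{3601}$ | $\frac{242}{3601}$ | $-\frac{238}{3601}$ | $-\frac{116}{3601}$ | $\frac{124}{3601}$ |
| 34 | $\frac{6964+119\mathrm j}{7202}$ | $\frac{238}{3601}$ | $0$ | $\frac{357}{7202}$ | $\frac{595}{7202}$ |

All limits hold. In particular $Q_1<-0.232<-3/13$. The loss is $\frac2{25}+\frac{242}{3601}<0.148$. So every SDP optimum has rank greater than one, although the AC problem is feasible.

No active power flows towards the feeder at either point, so the additional flow-direction assumption in the appendix of [1] does not repair the statement. The proof there checks the reactive upper limits when one line is perturbed. It then appeals to the argument of [2], which has no reactive limits.

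### Part 2: NP-hardness

As in [13], we reduce from SUBSET SUM. Let $N_1,\dots,N_r$ be positive integers and let $T\in[0,\sum_mN_m]$ be an integer target.

Take $r$ copies of the path above and merge their buses $4$ into one hub. In copy $m$, scale the admittances and limits of lines $12$ and $13$ by $N_m$. Scale those of line $34$ by $\eta N_m$, where $\eta>0$ is a rational constant chosen below.

In copy $m$ impose only the bus limits $P_3=0$ and $Q_1\le-3N_m/13$. The hub will have a fixed active injection. Then (H1) and (H2) hold, and infinite limits can be replaced by redundant finite ones.

In one copy write $P_{43}=\eta N_mp$, where $p\in[-1,7/5]$. Then $P_{34}=\eta N_mx(p)$ for a fixed smooth function $x$. We have $x''>0$, because

$$x'(p)=\frac{\tan\theta_{43}-2}{\tan\theta_{43}+2}.$$

Suppose $P_{34}=N_my$ with $|y|$ small. Then $P_3=0$ determines $\theta_{13}$ smoothly, with $Q_{13}/N_m=-y/2+O(y^2)$ and $L_{13}/N_m=O(y^2)$. The best choice of $\theta_{12}$ is the smallest angle that satisfies the limit on $Q_1$.

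At $\theta_*$, the derivatives of $Q_{12}/N_m$ and $L_{12}/N_m$ are $-2/13$ and $10/13$. So the least loss on lines $12$ and $13$ is $N_mG(y)$, where $G$ is a fixed smooth function near $0$ with $G'(0)=-5/2$.

The least loss in the copy is therefore $N_m\Phi(p)$, where

$$\Phi(p)=G(\eta x(p))+\eta\,(x(p)+p),\qquad \Phi''=-\tfrac32\eta\,x''+O(\eta^2)$$

uniformly on $[-1,7/5]$. Fix $\eta$ so small that $\Phi''<0$ on this interval. Put $f(t)=\Phi(-1+\frac{12}5t)$ for $t\in[0,1]$. By strict concavity there is a constant $\varepsilon>0$ with

$$f(t)\ge(1-t)f(0)+tf(1)+\varepsilon\min(t,1-t).$$

Fix the hub's active injection at $\eta(\frac{12}5T-\sum_mN_m)$. The AC problem becomes

$$\text{minimize }\sum_mN_mf(t_m)\quad\text{subject to}\quad\sum_mN_mt_m=T,\quad t_m\in[0,1].$$

If some subset sums to $T$, the value is $(\sum_mN_m-T)f(0)+Tf(1)$. Otherwise, rounding each $t_m$ to the nearer of $0$ and $1$ shows that $\sum_mN_m\min(t_m,1-t_m)\ge1$. The value is then larger by at least $\varepsilon$.

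The numbers $f(0)$ and $f(1)$ are fixed and algebraic. So a rational threshold separating the two cases can be computed in polynomial time.

### Part 3: the constants for trees

Let every line have $(g,b)=(\rho,1)$. Choose loss limits giving (H1), with $\overline\theta$ close to $\arctan(1/\rho)$.

On the path $1-3-4$ impose $P_3=P_4=0$. As in Part 1, AC-feasible points have no flow on these lines. The SDP has further points $W^t$ for small $t>0$: give line $13$ the AC flow with $P_{13}=t$, and put $P_{34}=-P_{31}>0$ and $P_{43}=0$. Then

$$W_{34}=1-\frac{P_{34}}{2\rho}+\mathrm j\frac{P_{34}}2$$

lies in the unit disk. The loss is $t$, and $Q_{13}=-\rho t+O(t^2)$ by (3).

*Lower limits.* Impose $Q_3\ge q$ for a small $q>0$. By (3), $Q_{ik}+\rho P_{ik}=BL_{ik}$, so $Q_3=BL$ at every feasible point. Hence $C^*=q/B$, and for $t>q/B$ the point $W^t$ has slack exactly $B\Delta(W^t)>0$. The AC problem is infeasible. So no constant smaller than $B$ suffices.

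*Upper limits.* Let $0<\kappa<\rho$. Drop the limit on $Q_3$ and attach bus $2$ to bus $1$. The decreasing function

$$\psi(\theta)=-\frac{Q_{12}'(\theta)}{L_{12}'(\theta)}=\tfrac12(\cot\theta-\rho^{-1})$$

equals $\rho$ at a positive angle below $\arctan(1/\rho)$. Choose $0<\theta_0<\theta_1<\overline\theta$ with $\kappa<\psi<\rho$ on $[\theta_0,\theta_1]$. Impose $P_2\le P_{21}(\theta_0)$ and $Q_1\le Q_{12}(\theta_0)-q$.

As $q\downarrow0$, the AC value is $L_{12}(\theta_0)+q/\psi(\theta_0)+o(q)$. Combining $\theta_{12}=\theta_0$ with $W^t$ gives $C^*\le L_{12}(\theta_0)+q/\rho+o(q)$. So the SDP is inexact for small $q$.

On the other hand $C^*\ge L_{12}(\theta_0)$. Indeed, if $\operatorname{Re}W_{12}=\cos\theta$ with $0\le\theta<\theta_0$, then $P_{21}(W)\ge P_{21}(\theta)>P_{21}(\theta_0)$, which is infeasible.

For small $q$, the AC point with $\theta_{12}=\theta_1$ is feasible and has slack

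$$Q_{12}(\theta_0)-Q_{12}(\theta_1)-q>\kappa\big(L_{12}(\theta_1)-L_{12}(\theta_0)\big)\ge\kappa\Delta .$$

So $\rho$ cannot be replaced by $\kappa$, even when $\widehat W$ is AC-feasible and there are no reactive lower limits.

### Part 4: the constants for arbitrary networks

The lower-limit example in Part 3 satisfies (a). Its loss is arbitrarily small, and its line slacks stay bounded away from zero. So $K$ cannot be replaced by a constant below $B$, and

$$K/B=\frac{10(1+\rho)^2}{1+\rho^2}\le20 .$$

For $L_0$, take a path $1-2-3$ with common ratio $\rho$, $b_{12}=N$ and $b_{23}=1$. Impose only $P_1=p:=1+2\rho$ and $P_2=0$. Then (a) holds and the slack condition is vacuous.

Every feasible point has $|P_{21}|=|P_{23}|\le\rho+\sqrt{1+\rho^2}<p$. So both active flows on line $12$ are bounded, and their sum is bounded away from zero, uniformly in $N$. Hence $|1-W_{12}|=O(1/N)$, while $1-\operatorname{Re}W_{12}\ge c_0/N$ for some $c_0>0$. An AC point has $|1-W_{12}|^2=2(1-\operatorname{Re}W_{12})$, so the AC problem is infeasible for large $N$.

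For large $N$ the SDP is feasible, with $P_{12}=p$, $P_{21}=0$ and $W_{23}=1$. Since $X=1+1/N\le2$, its optimum has $L\le p\le2(1+2\rho)/X$. So Theorem 2 fails if $L_0$ is replaced by $2(1+2\rho)v^2/X$. ∎
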